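# A short proof that non-subspace primitive actions of simple algebraic groups have generic base size at most six

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a simple algebraic group over an algebraically closed field $K$ of characteristic $p\ge0$. Let $H$ be a maximal closed subgroup and put $\Omega=G/H$. The *generic base size* $b^1(G,H)$ is the least $c$ such that every tuple in some dense open subset of $\Omega^c$ has trivial stabilizer in $G/Z(G)$. Maximal parabolic subgroups $P_i$ are numbered as in Bourbaki.

**Theorem** (Burness, Guralnick and Saxl [BGS, Theorem 1]). *Suppose that $G$ is not a classical group in a subspace action. Then $b^1(G,H)\le6$, with equality if and only if $(G,H)$ is $(E_7,P_7)$, $(E_6,P_1)$ or $(E_6,P_6)$.*

**Previous work.** The only earlier proof I know is that of [BGS]. It deduces the theorem from a nearly complete case-by-case determination of base sizes, which uses:

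- the classification of the maximal subgroups of exceptional groups [LS];
- fixed point estimates [Bu, LLS] and tables of fusion of unipotent classes [La];
- base size theorems for finite groups of Lie type [BGS2, BLS], which depend in part on computer calculation.

**What is new.** We prove the full theorem, in every characteristic, with none of these inputs and no classification of unipotent classes. We do not reprove the finer tables of [BGS]. There are three ideas.

1. For reductive $H$, the Hilbert–Mumford criterion reduces the problem to counting roots not orthogonal to a cocharacter. An average over the Weyl group does this count, apart from a few pairs checked directly.
2. For parabolic $H$, one inequality between numbers of roots excludes both semisimple and unipotent elements from generic stabilizers, even in bad characteristic.
3. The lower bounds come from counting invariants of the cubic form of $E_6$.

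The second idea also settles four entries left undecided in [BGS, Theorem 6]; see §6.

Dimension counts of the kind used here, and the passage from a finite to a trivial stabilizer by adding one point, appear in [BGS, §2]. We prove what we need. Lemma 2 is an averaged form of the weight string arguments of A. M. Popov and of Guralnick and Lawther [GL]. Lemma 6 was suggested by the unipotent pieces of Lusztig [Lu] and Clarke–Premet [CP], but does not use their theorems.

## 2. Conventions and standard facts

Isogenies do not change $b^1$. So a classical group may be taken to be $SL(V)$, $Sp(V)$ or $SO(V)$, with $n=\dim V\ge2,4,7$ respectively, and with $p\neq2$ for odd orthogonal groups.

A *subspace action* is one equivalent to the action of an isomorphic classical group on an orbit of subspaces of its natural module. We only need to know that this includes all actions with $H$ reducible on $V$, and those with
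$$(G,H^\circ)=(SL_4,Sp_4),\qquad (Sp_n,SO_n)\ \ (p=2),\qquad (SO_8,\mathrm{Spin}_7).\tag{1}$$
These three are equivalent to actions of $SO_6$, $SO_{n+1}$ and $SO_8$ on nonsingular $1$-spaces.

For a reductive group or root system $X$, let $N(X)$ be the number of positive roots. If $X$ is simple of rank $k$ and Coxeter number $h(X)$, then $2N(X)=k\,h(X)$.

For a cocharacter $\lambda$ of a reductive group $X$, let $d_X(\lambda)$ be the number of positive weights of $\lambda$ on $\operatorname{Lie}X$, counted with multiplicity. This is half the number of roots not orthogonal to $\lambda$. The parabolic subgroup $P(\lambda)\le G$ with nonnegative weights has codimension $d_G(\lambda)$.

Besides basic structure theory, we use the following facts.

**(A)** A maximal closed subgroup of $G$ is parabolic or has reductive identity component [BT].

**(B)** For a closed subgroup $X\le G$, the variety $G/X$ is affine if and only if $X^\circ$ is reductive [Ri]. If the orbit of a point $y$ in an affine $G$-variety is not closed, then $\lim_{t\to0}\lambda(t)y$ exists for some nontrivial cocharacter $\lambda$ (Hilbert–Mumford; see [Ke]).

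**(C)** A complex simple Lie algebra $\mathfrak g$ has finitely many nilpotent orbits. For each orbit $O$, an $\mathfrak{sl}_2$-triple gives a cocharacter $\lambda_O$, with grading $\mathfrak g=\bigoplus\mathfrak g_j$, and an element $e_0\in O\cap\mathfrak g_2$. The maps $(\operatorname{ad}e_0)^j:\mathfrak g_{-j}\to\mathfrak g_j$ are bijective, and the centralizer of $e_0$ has dimension $\dim\mathfrak g_0+\dim\mathfrak g_1$. For the regular orbit, $\mathfrak g_{\ge2}$ is the nilradical of a Borel subalgebra [CM, Chapters 3–4].

**(D)** The proper closed subsystems $\Psi$ of $G_2$ have $N(\Psi)\le3$. For the other exceptional root systems the largest ones are as follows, with $N(\Psi)$ in brackets [BdS].

| Type | Range | Subsystems |
|---|---|---|
| $F_4$ | $N\ge9$ | $B_4$ (16), $D_4$ (12), $C_3A_1$ (10), $B_3$ (9), $C_3$ (9) |
| $E_6$ | $N\ge15$ | $D_5$ (20), $A_5A_1$ (16), $A_5$ (15) |
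| $E_7$ | $N\ge28$ | $E_6$ (36), $D_6A_1$ (31), $D_6$ (30), $A_7$ (28) |
| $E_8$ | $N\ge50$ | $E_7A_1$ (64), $E_7$ (63), $D_8$ (56) |

**(E)** A nontrivial irreducible module $V$ for a simple group $Y$ has dimension $n\ge h(Y)$. If $n<2h(Y)$, the image of $Y$ is $SL(V)$, $Sp(V)$, $SO(V)$, $\mathrm{Spin}_7$ (with $n=8$), or $G_2$ (with $n=7$, or $n=6$ if $p=2$). This is read off from the first entries of the tables in [Lü], using Steinberg's tensor product theorem.

**(F)** The $27$-dimensional minuscule module of $E_6$ can be identified with the space of triples of $3\times3$ matrices, in such a way that $E_6$ preserves
$$\Delta(A,B,C)=\det A+\det B+\det C-\operatorname{tr}(ABC).$$
The subsystem subgroup $A_2^3$ sends $(A,B,C)$ to $(g_1Ag_2^{-1},\,g_2Bg_3^{-1},\,g_3Cg_1^{-1})$. This is Dickson's cubic form; see [As].

We repeatedly use the following observation. Suppose a closed subgroup $C\le G$ stabilizes a constructible set $Z\subseteq\Omega$. Then $\dim G\cdot Z^c\le\dim G/C+c\dim Z$. Hence
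$$c\operatorname{codim}Z>\dim G/C\quad\Longrightarrow\quad G\cdot Z^c\text{ is not dense in }\Omega^c.\tag{2}$$

## 3. Reductive stabilizers

In this section $H^\circ$ is reductive, possibly trivial.

**Proposition 1.** *Suppose that*
$$4\,d_H(\lambda)<3\,d_G(\lambda)\quad\text{for every nontrivial cocharacter $\lambda$ of $H$.}\tag{3}$$
*Then $b^1(G,H)\le5$.*

*Proof.* By (B), $\Omega$ embeds as a closed $G$-stable subvariety of a $G$-module $E$. For a nontrivial cocharacter $\lambda$ of $G$, put $Z_\lambda=\Omega\cap E_{\ge0}$, where $E_{\geq 0}$ is the sum of the nonnegative weight spaces. This set is closed and $P(\lambda)$-stable.

If $y\in\Omega^4$ has infinite stabilizer, then $y\in Z_\lambda^4$ for some nontrivial $\lambda$. If the orbit of $y$ is not closed, this is (B). If it is closed, then $G_y^\circ$ is reductive by (B), so it has a nontrivial cocharacter.

Every irreducible component $Z$ of $Z_\lambda$ contains a $\lambda$-fixed point $x$, obtained as a limit. The weights of $\lambda$ on $T_xZ$ are nonnegative. The space $T_x\Omega=\operatorname{Lie}G/\operatorname{Lie}G_x$ has $d_G(\lambda)-d_{G_x}(\lambda)$ negative weights. Since $G_x$ is conjugate to $H$, (3) gives
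$$4\operatorname{codim}Z>d_G(\lambda)=\dim G/P(\lambda).$$
By (2), $G\cdot Z_\lambda^4$ is not dense. Only finitely many subspaces $E_{\ge0}$ occur up to the action of $G$. So all tuples in some dense open $U\subseteq\Omega^4$ have finite stabilizer.

For $y\in U$, each of the finitely many noncentral elements of $G_y$ fixes a proper closed subset of $\Omega$. Thus the constructible set of points of $U\times\Omega$ with noncentral stabilizer has fibres of dimension less than $\dim\Omega$ over $U$. It is therefore not dense. ∎

For a connected semisimple subgroup $X\le G$ with maximal torus $S_X$, put
$$R(X)=N(G)-N(C_G(S_X)).$$
Thus $S_X$ has $2R(X)$ nonzero weights on $\operatorname{Lie}G$. Call $X$ *small* if $5N(X)<3R(X)$.

**Lemma 2.** *If every nonempty product of simple factors of $H^\circ$ is small, then* (3) *holds.*

*Proof.* We may assume $d_H(\lambda)>0$. Choose a maximal torus $S$ of $H^\circ$ containing the image of $\lambda$. Let $\Sigma$ and $W$ be the root system and Weyl group of $H^\circ$, and let $M$ be the multiset of weights of $S$ on $\operatorname{Lie}G/\operatorname{Lie}H$.

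For a weight $\mu$, let $f(\mu)$ be the proportion of $w\in W$ with $\langle w\mu,\lambda\rangle\ne0$. Since $\Sigma$ and $M$ are $W$-stable,
$$\sum_{\gamma\in\Sigma}f(\gamma)=2d_H(\lambda),\qquad\sum_{\mu\in M}f(\mu)=2d_G(\lambda)-2d_H(\lambda).$$

Let $f_i$ be the maximum of $f$ on the roots of the simple factor $X_i$. Suppose $\mu$ is nontrivial on the maximal torus $S\cap X_i$ of $X_i$. Each $W$-orbit of coroots of $X_i$ spans its coroot space, so $X_i$ has a root $\gamma$ with $f(\gamma)=f_i$ and $\langle\mu,\gamma^\vee\rangle\ne0$. Then $\mu-s_\gamma\mu$ is a nonzero multiple of $\gamma$. Whenever $w\gamma$ is not orthogonal to $\lambda$, the same is therefore true of $w\mu$ or of $ws_\gamma\mu$. Hence $f_i\le2f(\mu)$.

For $0<t\le\max f_i$, let $X$ be the product of the $X_i$ with $f_i\ge t$. Exactly $2R(X)-2N(X)$ members of $M$ are nontrivial on $S\cap X$. As $X$ is small,
$$\#\{\mu\in M:2f(\mu)\ge t\}\ \ge\ 2R(X)-2N(X)\ >\ \tfrac43N(X)\ \ge\ \tfrac23\,\#\{\gamma\in\Sigma:f(\gamma)\ge t\}.$$
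Integrating over $t$ gives $4\bigl(d_G(\lambda)-d_H(\lambda)\bigr)>\frac43d_H(\lambda)$, which is (3). ∎

**Lemma 3.** *Condition* (3) *holds when $(G,H^\circ)$ is of type*
$$(SL_6,Sp_6),\quad(SO_7,G_2),\quad(Sp_6,G_2),\quad(E_6,F_4),\quad(F_4,B_4),\quad(F_4,C_4).$$

*Proof.* In the first four cases, the nonzero weights on $\operatorname{Lie}G/\operatorname{Lie}H$ are a fixed multiple of the roots of $H^\circ$ of one length, each occurring once. For classical $G$ this follows from the weights on $V$. For $(E_6,F_4)$, the centralizer in $E_6$ of a $4$-dimensional torus has at most $6$ roots, so there are between $66-48$ and $72-48=24$ such weights. The only nonzero $W(F_4)$-orbits of size at most $24$ are the multiples of the long or of the short roots.

Let $s$ and $l$ count the positive roots of $H^\circ$ not orthogonal to $\lambda$, of that length and of the other length respectively. Then $d_H(\lambda)=s+l$ and $d_G(\lambda)=2s+l$, so we need $l<2s$.

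For $Sp_6$ and $G_2$ we have $s\ge2$ and $l\le3$. For $F_4$, the roots of each length form a $D_4$, so $s\ge6$ and $l\le12$. If $s=6$, then $\lambda$ is orthogonal to an $A_3$. The sum of two orthogonal roots of this $A_3$ is proportional to a root of the other length, so $l<12$.

Passing to coroots exchanges the last two cases, so consider the standard $B_4\subset F_4$. We may take $\lambda=(a,b,c,d)$ with $a\ge b\ge c\ge d\ge0$. Let $m$ be the number of nonzero terms among the eight sums $a\pm b\pm c\pm d$. We need $d_H(\lambda)<3m$, which is clear if $m\ge6$.

If three of the sums vanish, then $\lambda$ is proportional to $(1,1,0,0)$ or $(1,1,1,1)$. In these cases $(d_H(\lambda),m)=(11,4)$ or $(10,5)$. ∎

**Proposition 4.** *If $H^\circ$ is reductive and the action is not a subspace action, then $b^1(G,H)\le5$.*

*Proof.* Let $X$ be a nonempty product of simple factors of $H^\circ$. By the three results above, it suffices to show that $X$ is small or that $(G,H^\circ)$ occurs in Lemma 3.

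Let $k$ and $r$ be the ranks of $X$ and $G$. The group $C_G(S_X)$ is a Levi subgroup of semisimple rank at most $j=r-k$.

*Exceptional groups.* A Levi subsystem of rank $0,1,2,\dots$ has at most $0,1,3,6,12,20,36,63$ positive roots in type $E$, and at most $0,1,4,9$ in type $F_4$. This gives the lower bounds for $R(X)$ below. The first row gives the largest value of $N$ for any root system of rank $k$.

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $N(X)\le$ | 1 | 6 | 9 | 24 | 25 | 36 | 63 | |
| $G_2$: $R(X)\ge$ | 5 | 6 | | | | | | |
| $F_4$: $R(X)\ge$ | 15 | 20 | 23 | 24 | | | | |
| $E_6$: $R(X)\ge$ | 16 | 24 | 30 | 33 | 35 | 36 | | |
| $E_7$: $R(X)\ge$ | 27 | 43 | 51 | 57 | 60 | 62 | 63 | |
| $E_8$: $R(X)\ge$ | 57 | 84 | 100 | 108 | 114 | 117 | 119 | 120 |

If $k<r$, the table shows that $X$ is small unless $G=E_6$ and $X$ has type $F_4$, $F_4A_1$, $B_5$ or $C_5$. The Weyl group of $X$ embeds in $N_G(S_X)/C_G(S_X)$, which is a subquotient of $W(E_6)$. Since $|W(E_6)|=2^7\cdot3^4\cdot5$, the last three types are excluded: their Weyl groups have order divisible by $2^8$.

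A subgroup $F_4$ centralizes no nontrivial torus of $E_6$, because proper Levi subgroups have dimension at most $46$. So in that case $H^\circ=F_4$, and Lemma 3 applies.

If $k=r$, then $H^\circ=X$ and its roots form a proper subsystem of the roots of $G$. In type $E$ this subsystem is closed, and $X$ is small by (D). In $G_2$ we have $N(X)\le3$, so $X$ is small. In $F_4$, either $N(X)\le14$ and $X$ is small, or $X$ is $B_4$ or $C_4$ and Lemma 3 applies.

*Classical groups, when $2h(Y)\le n$ for every simple factor $Y$ of $H^\circ$.* The Coxeter numbers of the factors of a Levi subgroup are at most $h(G)$. Hence $2R(X)\ge rh(G)-jh(G)=kh(G)$.

Unless $G=SO_{2r}$, the hypothesis gives $2h(Y)\le h(G)$. Then $N(X)\le R(X)/2$ and $X$ is small.

Let $G=SO_{2r}$, so that $r\ge4$ and $2N(X)\le kr$. A system with components of types $A$ and $D$ and rank at most $j$ has at most $j(j-1)+1$ positive roots. Therefore
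$$2\bigl(3R(X)-5N(X)\bigr)\ \ge\ 6r(r-1)-6j(j-1)-6-5r(r-j).$$
The right side is concave in $j$. It equals $r^2-r-6>0$ at $j=1$ and $7r-18>0$ at $j=r-1$. So $X$ is small if $j\geq1$.

If $j=0$, then $H^\circ=X$ is a product of at least two groups $SO_{2m}$. As $H$ is irreducible on $V$, Clifford's theorem makes all the $m$ equal. Then $N(X)=r(m-1)<R(X)/2$, and again $X$ is small.

*Classical groups, when $2h(Y)>n$ for some simple factor $Y$.* By Clifford's theorem, $V$ is a sum of irreducible $Y$-modules of equal dimension. By (E) there is only one summand. So $H^\circ=Y=X$ by Schur's lemma, and $Y$ is listed in (E).

In each case the weights of $Y$ on $V$ are distinct, so $R(Y)=N(G)$. Consequently the following subgroups are small:

- $Y\le SO_n<SL_n$, as $N(Y)\le(n-1)^2/4$;
- $Sp_n<SL_n$ with $n>6$, as $N(Y)=n^2/4$;
- $G_2<SL_6$, as $30<45$, and $\mathrm{Spin}_7<Sp_8$, as $45<48$.

The remaining pairs are those in (1) and the first three in Lemma 3. ∎

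## 4. Parabolic stabilizers

In this section $G$ is adjoint, $T$ is a maximal torus with root system $\Phi$, and $\Omega=G/P$ for a proper parabolic subgroup $P\supseteq T$. Let $\Phi_P$ be the set of roots of the unipotent radical of $P$. For a $T$-fixed point $x\in\Omega$, write $\Phi_x=\Phi_{G_x}$. This is a Weyl conjugate of $\Phi_P$.

### 4.1 A criterion

**Proposition 5.** *Suppose that*
$$c\,|\Phi_P\setminus\Psi|>|\Phi\setminus\Psi|\tag{4}$$
*for every proper closed subsystem $\Psi\subset\Phi$, including the empty one. Then $b^1(G,P)\le c$.*

Unipotent elements are handled by the following lemma.

**Lemma 6.** *Let $u\ne1$ be unipotent. After replacing $u$ by a conjugate, there is a nontrivial cocharacter $\lambda$ of $T$ with the following property. Every $P(\lambda)$-orbit that meets the fixed set $\Omega^u$ contains a $T$-fixed point $x$ with*
$$\#\{\alpha\in\Phi_x:\langle\alpha,\lambda\rangle>0\}\ \ge\ \#\{\alpha\in\Phi_x:\langle\alpha,\lambda\rangle<0\}.\tag{5}$$

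*Proof.* Let $\mathbf G$ be the Chevalley group scheme over $\mathbb Z$ with $\mathbf G_K=G$, and let $\mathfrak g=\operatorname{Lie}\mathbf G_{\mathbb C}$. For each nilpotent orbit $O\subset\mathfrak g$, take $\lambda_O$ in the split torus. Let $\mathbf P_O$ be the parabolic subgroup scheme defined by $\lambda_O$. Let $\mathbf U_O$ be its normal subgroup formed by the root groups with $\langle\alpha,\lambda_O\rangle\ge2$.

By the centralizer dimension in (C), the $\mathbf P_O(\mathbb C)$-orbit of any element of $O\cap\mathfrak g_{\ge2}$ is open in $\mathfrak g_{\ge2}$. Hence
$$O\cap\mathfrak g_{\ge2}=\mathbf P_O(\mathbb C)\cdot e_0,\quad\text{and this set is dense in }\mathfrak g_{\ge2}.\tag{6}$$

Let $Y_O$ be the image of the conjugation map $\mathbf G\times^{\mathbf P_O}\mathbf U_O\to\mathbf G$. It is closed, because $\mathbf G/\mathbf P_O$ is projective over $\mathbb Z$. Over an algebraically closed field, its points are the conjugates of the points of $\mathbf U_O$. In particular $Y_O(\mathbb C)=\exp\overline O$.

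The element $u$ lies in $Y_O(K)$ when $O$ is regular. Choose $O$ *of least dimension* with $u\in Y_O(K)$, and put $\lambda=\lambda_O$. This cocharacter is nontrivial since $u\ne1$. Conjugate $u$ into $\mathbf U_O(K)$.

Take a $P(\lambda)$-orbit meeting $\Omega^u$. By the Bruhat decomposition it contains a $T$-fixed point $x$. This point is fixed by a $P(\lambda)$-conjugate $u'$ of $u$, so $u'\in\mathbf U_O(K)\cap G_x$. That intersection is the product of the root groups for
$$\Gamma=\{\alpha:\ \alpha\text{ is a root of }G_x,\ \langle\alpha,\lambda\rangle\ge2\}.$$
Let $\mathbf U_\Gamma$ be the corresponding group scheme, an affine space over $\mathbb Z$. Let $\mathfrak u_\Gamma\subseteq\mathfrak g_{\ge2}$ be its complex Lie algebra.

Some nilpotent orbit $O'$ meets $\mathfrak u_\Gamma$ in a dense subset, and $O'\subseteq\overline O$ by (6). The closed set $Y_{O'}$ contains all complex points of $\mathbf U_\Gamma$. These are dense in $\mathbf U_\Gamma$, so $Y_{O'}$ contains all of $\mathbf U_\Gamma$. Thus $u'$, and hence $u$, lies in $Y_{O'}(K)$. Minimality forces $O'=O$.

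We can therefore choose $e\in O\cap\mathfrak u_\Gamma$. By (6) and (C), $(\operatorname{ad}e)^j$ induces a bijection
$$\mathfrak g_{\ge-j}/\mathfrak g_{>-j}\longrightarrow\mathfrak g_{\ge j}/\mathfrak g_{>j}\qquad(j>0).$$
Moreover $\operatorname{ad}e$ preserves $\mathfrak q=\bigoplus_{\alpha\in\Phi_x}\mathfrak g_\alpha$, since $e$ lies in the parabolic subalgebra with nilradical $\mathfrak q$. Hence $\dim(\mathfrak q\cap\mathfrak g_{-j})\le\dim(\mathfrak q\cap\mathfrak g_j)$. Summing over $j>0$ gives (5). ∎

*Proof of Proposition 5.* By Weyl invariance, (4) holds with any $\Phi_x$ in place of $\Phi_P$. A nontrivial stabilizer contains a nontrivial semisimple or unipotent element. We show that neither kind occurs on a dense subset of $\Omega^c$.

Let $1\ne s\in T$ and $\Psi=\{\alpha:\alpha(s)=1\}$. Every component of $\Omega^s$ is projective and $T$-stable, so it contains a $T$-fixed point $x$. Comparing tangent spaces at $x$, its codimension is at least $|\Phi_x\setminus\Psi|$. By (4),
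$$c\operatorname{codim}\Omega^s>|\Phi\setminus\Psi|=\dim G/C_G(s).$$
So $G\cdot(\Omega^s)^c$ is not dense, by (2). Only finitely many sets $\Omega^s$ arise: in an equivariant projective embedding, $\Omega^s$ depends only on which weights agree at $s$.

Now take $u,\lambda,x$ as in Lemma 6, and let $\Psi$ be the set of roots orthogonal to $\lambda$. The codimension of the orbit $P(\lambda)x$ is the left side of (5), so it is at least $\frac12|\Phi_x\setminus\Psi|$. By (4), this exceeds $\frac1{2c}|\Phi\setminus\Psi|=\frac1c\dim G/P(\lambda)$.

Thus $\Omega^u$ lies in the union $Z$ of all $P(\lambda)$-orbits of codimension greater than $\frac1c\dim G/P(\lambda)$. By (2), $G\cdot Z^c$ is not dense. There are only finitely many parabolic subgroups $P(\lambda)$ containing $T$, so we are done. ∎

### 4.2 Checking the criterion

**Proposition 7.** *Let $G$ be exceptional and $P=P_i$. Then* (4) *holds with $c=6$ for $(E_6,P_1)$, $(E_6,P_6)$ and $(E_7,P_7)$, and with $c=5$ otherwise.*

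*Proof.* Let $\omega$ be the $i$-th fundamental weight, so that $\Phi_P=\{\alpha:(\alpha,\omega)>0\}$. Condition (4) says that $F<\varepsilon$, where
$$F=c\,|\Phi_P\cap\Psi|-|\Psi|,\qquad\varepsilon=c\dim\Omega-|\Phi|.$$
The relevant numbers are as follows.

| $G$ | number of roots | $\dim G/P_1,\ \dim G/P_2,\dots$ |
|---|---|---|
| $G_2$ | 12 | 5, 5 |
| $F_4$ | 48 | 15, 20, 20, 15 |
| $E_6$ | 72 | 16, 21, 25, 29, 25, 16 |
| $E_7$ | 126 | 33, 42, 47, 53, 50, 42, 27 |
| $E_8$ | 240 | 78, 92, 98, 106, 104, 97, 83, 57 |

**Case 1: $G$ has type $E$, and $\omega$ is minuscule or the highest root.** Normalize roots to have squared length $2$. The data are:

| | $E_6$; $P_1,P_6$ | $E_7$; $P_7$ | $E_6$; $P_2$ | $E_7$; $P_1$ | $E_8$; $P_8$ |
|---|---|---|---|---|---|
| $c$ | 6 | 6 | 5 | 5 | 5 |
| $(\omega,\omega)$ | 4/3 | 3/2 | 2 | 2 | 2 |
| $\varepsilon$ | 24 | 36 | 33 | 39 | 45 |

Let $\Psi'$ be a component of $\Psi$, of rank $k$ and Coxeter number $h$. Let $t$ be the squared length of the projection of $\omega$ to the span of $\Psi'$. The values of $t$ for the various components sum to at most $(\omega,\omega)$. The usual formula for the Killing form gives
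$$\sum_{\alpha\in\Psi'}(\alpha,\omega)^2=2ht.\tag{7}$$

Suppose first that $\omega\notin\Psi$. Then $(\alpha,\omega)\in\{0,\pm1\}$ on $\Psi$, so (7) gives $|\Phi_P\cap\Psi'|=ht$. Also the projection of $\omega$ is zero or minuscule, so $t\le\tau$ with $\tau$ as in the table below. The contribution of $\Psi'$ to $F$ is therefore $h(ct-k)\le h(c-k/\tau)\,t$.

| $\Psi'$ | $A_k$ | $D_k$ $(k\geq4)$ | $E_6$ | $E_7$ |
|---|---|---|---|---|
| $\tau$ | $(k+1)/4$ | $k/4$ | $4/3$ | $3/2$ |
| $h(5-k/\tau)$ | $k+5$ | $2k-2$ | 6 | 6 |
| $h(6-k/\tau)$ | $2k+6$ | $4k-4$ | 18 | 24 |

By (D), $E_6$ contains no $A_6$ or $D_6$, and $E_7$ contains no $D_7$. For $c=6$ we obtain $F\le16\cdot\frac43<24$ in $E_6$, and $F\le20\cdot\frac32<36$ in $E_7$. For $c=5$ we obtain $F\le14\cdot2<33$.

Suppose instead that $\omega\in\Psi'$, so $c=5$. The other components are orthogonal to $\omega$, and (7) gives $|\Phi_P\cap\Psi|=2h-3$. Hence $F\le(10-k)h-15$. This is at most $25$ in types $A$ and $D$, and equals $33$ for $\Psi'=E_6$ and $39$ for $\Psi'=E_7$. Since $\Psi'\ne\Phi$, we have $F<\varepsilon$.

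**Case 2: all other $P_i$.** Here $c=5$. Let $z$ be the number of positive roots of $\Psi$ orthogonal to $\omega$. Then $F=3N(\Psi)-5z$.

By (D), $3N(\Psi)\le9,48,60,108,192$ for $G_2,F_4,E_6,E_7,E_8$ respectively. Comparing with $\varepsilon$, we find that $3N(\Psi)<\varepsilon$ except in the cases below. The *degree* of a root is its coefficient at the $i$-th simple root, and $\delta$ is an upper bound for the degrees.

| $G$; $P$ | $\varepsilon$ | $\delta$ | $\Psi$, with a lower bound for $z$ | $F\le$ |
|---|---|---|---|---|
| $F_4$; $P_1,P_4$ | 27 | 2 | $B_3,C_3,C_3A_1$: 1; $\ D_4$: 2; $\ B_4$: 5 | 26 |
| $E_6$; $P_3,P_5$ | 53 | 2 | $D_5$: 3 | 45 |
| $E_7$; $P_2,P_6$ | 84 | 2 | $A_7$: 5; $\ D_6,D_6A_1$: 4; $\ E_6$: 10 | 73 |
| $E_8$; $P_1,P_7$ | $\ge150$ | 3 | $D_8$: 5; $\ E_7,E_7A_1$: 10 | 143 |

It remains to justify the bounds on $z$. Choose simple roots for $\Psi$ of nonnegative degree. In each component, the simple roots of positive degree have coefficients in the highest root summing to at most $\delta$. So a component of rank $k$ gives $z\ge k-\delta$.

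This covers all entries except those with a component $E_6$, $E_7$ or $B_4$. The highest roots of $E_6$ and $E_7$ have coefficients $122321$ and $2234321$. Deleting nodes of total coefficient at most $2$, respectively $3$, leaves a diagram containing $A_4$ or $D_4$. So $z\ge10$.

For the standard $B_4\subset F_4$, the weight $\omega$ is a root of $F_4$. Up to signed permutations it is proportional to $(1,0,0,0)$, $(1,1,0,0)$ or $(1,1,1,1)$, giving $z=9$, $5$ or $6$. ∎

## 5. The lower bounds

**Proposition 8.** *For $(E_6,P_1)$, $(E_6,P_6)$ and $(E_7,P_7)$, a dense set of tuples in $\Omega^5$ has infinite stabilizer.*

*Proof.* Let $V$ and $\Delta$ be as in (F). We regard a $3\times3$ matrix $A$ as the element $(A,0,0)$ of $V$, so that $\Delta(A)=\det A$.

*The group $E_6$.* A graph automorphism exchanges $P_1$ and $P_6$, so we may take $\Omega$ to be the orbit of a highest weight line in $\mathbb P(V)$. Since $V$ is minuscule, $\Omega$ contains all weight lines. Applying $A_2^3$, it contains the line through every rank one matrix.

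For $v_1,\dots,v_5\in V$ and $i<j<k$, let $c_{ijk}$ be the coefficient of $t_it_jt_k$ in $\Delta(t_1v_1+\dots+t_5v_5)$. It is $G$-invariant and trilinear in $v_i,v_j,v_k$. Hence
$$\left(\frac{c_{235}\,c_{124}}{c_{234}\,c_{125}},\ \ \frac{c_{245}\,c_{123}}{c_{234}\,c_{125}},\ \ \frac{c_{135}\,c_{124}}{c_{134}\,c_{125}}\right)$$
is a $G$-invariant rational map $\Omega^5\dashrightarrow K^3$.

Let $v_1,v_2,v_3$ be the diagonal matrix units, let $v_4$ be the all-ones matrix, and let $v_5=(a_ib_j)$ with $a_3=b_3=1$. The denominators equal $1$, and the map takes the value
$$\bigl(a_1b_1,\ (a_1-1)(b_1-1),\ a_2b_2\bigr).$$
So the map is dominant. Generic orbits therefore have dimension at most $80-3<78=\dim G$.

*The group $E_7$.* The opposite parabolic $P^-$ is conjugate to $P=P_7$. Let $x_0,x_\infty\in\Omega$ be the points fixed by $P$ and $P^-$. Their common stabilizer is $L=E_6T_1$, of dimension $79$. The orbit of $(x_0,x_\infty)$ has dimension $133-79=54$, so it is dense in $\Omega^2$.

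The unipotent radical of $P^-$ is the module $V$, on which $T_1$ acts by scalars. Its orbit through $x_0$ identifies $V$, $L$-equivariantly, with an open subset of $\Omega$. It therefore suffices to show that generic triples in $V^3$ have infinite stabilizer in $L$.

Send $(v_1,v_2,v_3)$ to the ternary cubic $\Delta(t_1v_1+t_2v_2+t_3v_3)$, taken up to scalars. This is an $L$-invariant rational map $V^3\dashrightarrow\mathbb P^9$. Diagonal matrices produce every product of three linear forms, so the image has dimension at least $6$. Generic $L$-orbits thus have dimension at most $81-6<79$. ∎

## 6. Conclusion

*Proof of the Theorem.* By (A), either $H^\circ$ is reductive or $H$ is parabolic. In the first case $b^1(G,H)\le5$ by Proposition 4.

In the second case $G$ is exceptional, because parabolic actions of classical groups are subspace actions. Propositions 5 and 7 give $b^1(G,H)\le6$ for the three listed pairs, and $b^1(G,H)\le5$ for all others. Proposition 8 gives equality for the three pairs. ∎

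The following values are determined only as "3 or 4" in [BGS, Theorem 6].

**Corollary.** *In every characteristic, $b^1=3$ for $(G_2,P_1)$, $(F_4,P_2)$, $(F_4,P_3)$ and $(E_6,P_4)$.*

*Proof.* In each case $2\dim\Omega<\dim G$, so $b^1\ge3$. In the notation of §4.2, condition (4) with $c=3$ reads $N(\Psi)-3z<3,\ 12,\ 15$ for $G_2,F_4,E_6$ respectively.

For $G_2$, only the long $A_2$ needs checking, and it has $z=1$.

For $F_4$, only $D_4$ and $B_4$ need checking, by (D). The first consists of all long roots, so $z\ge1$. The second has highest root $1222$ and degrees are at most $4$, so $z\ge2$.

For $E_6$, only $A_5$, $A_5A_1$ and $D_5$ need checking. Degrees are at most $3$, so $z\ge2$.

In each case (4) holds, and Proposition 5 applies. ∎
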